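\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Tv}{\operatorname{Tv}_c}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Rad}{Rad}

\title[Colorful no-dimensional Tverberg theorems]{Tight colorful no-dimensional Tverberg theorems beyond Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

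\begin{abstract}
Let $\Tv(X,k,n)$ be the least $R$ such that any $n$ sets of $k$ points and of diameter at most one in a normed space $X$ can be split into $k$ disjoint transversals whose convex hulls meet one ball of radius $R$. Barabanshchikova, Ivanov, and Polyanskii computed this number for Hilbert space. For the other spaces $L_p$, $1<p<\infty$, its order of magnitude was known.

First, we extend their theorem to $L_p$ and to the Schatten classes for $1\le p\le2$:
\[
\Tv(L_p,k,n)\le(2n)^{\frac1p-1}\Big(\frac{k-1}{k}\Big)^{\frac1p},
\]
with equality for every $n$ and every even $k$. The bound holds in a larger class of interpolation spaces, where it is optimal for all $k$ and $n$.

Second, we show that in every normed space all $k$ transversals can be made as good as a single random transversal, up to a lower-order error that does not depend on $k$ and has the optimal order. This yields the sharp asymptotics of $\Tv(L_p,k,n)$ as $n\to\infty$ for every $2<p<\infty$, uniformly in $k$.
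\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem \cite{Tv} of 1966 says that any $(k-1)(d+1)+1$ points of $\R^d$ can be divided into $k$ groups whose convex hulls have a common point. B\'ar\'any and Larman \cite{BL} conjectured a colorful version, in which each group takes one point from each of $d+1$ color classes. Adiprasito, B\'ar\'any, Mustafa, and Terpai \cite{ABMT} showed that the dimension disappears from such statements if the convex hulls are only required to meet a small ball. This paper is about the exact size of that ball.

Let $Q_1,\dots,Q_n$ be $k$-point multisets in a normed space $X$, where $k\ge2$. A \emph{transversal} consists of one element of each $Q_j$. A \emph{complete system of disjoint transversals}, or briefly a \emph{complete system}, is a family of transversals $\{P_1,\dots,P_k\}$ that uses every element exactly once. We denote by $\Tv(X,k,n)$ the infimum of the numbers $R$ such that, for all $Q_1,\dots,Q_n$, some ball of radius $R\max_j\diam Q_j$ meets all the convex hulls of some complete system. Throughout, $q$ is the exponent conjugate to $p$.

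The estimate $\Tv(\ell_2,k,n)\le(1+\sqrt2)/\sqrt n$ of \cite{ABMT} was made exact by Barabanshchikova, Ivanov, and Polyanskii \cite[Theorem~1.3]{BIP}.

\begin{prp}\label{prp:BIP}
Any $k$-point multisets $Q_1,\dots,Q_n\subset\ell_2$ admit a complete system whose convex hulls meet a ball of radius
$\sqrt{\frac{k-1}{2k}}\,\big(\sum_j\diam^{-2}Q_j\big)^{-1/2}$.
This is optimal, and $\Tv(\ell_2,k,n)=\sqrt{\frac{k-1}{2kn}}$.
\end{prp}

Less is known for other norms. For a space of Rademacher type $p>1$ with constant $T_p(X)$, Ivanov \cite{Iv} proved that
\begin{equation}\label{eq:Ivanov}
\Tv(X,k,n)\le\frac{2^{1/p}}{1-2^{-1/q}}\,T_p(X)\,n^{-1/q}.
\end{equation}
Recently, Ivanov and Kadets \cite{IK} showed that $\Tv(X,k,n)\ge\frac12n^{-1/q}$ if $X$ is infinite-dimensional and $p$ is its supremal type. These results determine the order of magnitude for $L_p$, $1<p<\infty$. However, the ratio of the two bounds exceeds $9$, and it tends to infinity as $p\to1$. See the survey \cite{Po} for further background.

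Our first theorem contains Proposition~\ref{prp:BIP} as the case $p=2$. We write $L_p$ for the real space $L_p[0,1]$ and $S_p$ for the Schatten class.

\begin{thm}\label{thm:main}
Let $1\le p\le2$, and let $X$ be $L_p$ or $S_p$. Any $k$-point multisets $Q_1,\dots,Q_n\subset X$ admit a complete system whose convex hulls meet a ball of radius
\begin{equation}\label{eq:main}
2^{-\frac1q}\Big(\frac{k-1}{k}\Big)^{\frac1p}
\Big(\frac1{\diam^qQ_1}+\dots+\frac1{\diam^qQ_n}\Big)^{-\frac1q}.
\end{equation}
For even $k$, this radius is optimal for any prescribed diameters, and hence
\[
\Tv(X,k,n)=(2n)^{-\frac1q}\Big(\frac{k-1}{k}\Big)^{\frac1p}.
\]
For odd $k$, it exceeds the optimal radius by a factor of at most
\[
\beta_{p,k}=\Big(\frac{(1-1/k)^{q-1}+(1+1/k)^{q-1}}2\Big)^{\frac1q}\le1+\frac1k.
\]
\end{thm}

Note that $\beta_{2,k}=1$, and $\beta_{p,k}=1+O_p(k^{-2})$ for $p>1$. The upper bound for $p=1$ is known \cite[Lemma~28]{Po}. We prove \eqref{eq:main} for a class of interpolation spaces, and within that class it is optimal for odd $k$ as well (Corollary~\ref{cor:class}). The main step is the following matching theorem.

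\begin{thm}\label{thm:step}
Let $p$ and $X$ be as in Theorem~\ref{thm:main}, let $x_1,\dots,x_k\in X$, and let $Q=\{y_1,\dots,y_k\}\subset X$. There are a permutation $\pi$ and a point $c\in\conv Q$ such that
\[
\norm{x_i+y_{\pi(i)}-c}^p\le\norm{x_i}^p+2^{1-p}\,\frac{k-1}{k}\,\diam^pQ
\qquad\text{for all }1\le i\le k.
\]
\end{thm}

The Euclidean proof rests on a subadditivity property of the squared Chebyshev radius. Its natural analogue in $L_p$ is false for $1<p<2$, and so is the $L_p$ extension conjectured in \cite[Section~6]{BIP}; see Subsection~\ref{sub:fail}.

\smallskip
The range $p>2$ requires a different principle, which turns out to hold for every norm.

\begin{thm}\label{thm:random}
Let $Q_1,\dots,Q_n$ be $k$-point multisets of diameter at most $D$ in a normed space $X$, and let $c\in X$. Put
$\mathcal E=\E\norm{\xi_1+\dots+\xi_n-c}$,
where the $\xi_j$ are independent and $\xi_j$ is uniform on $Q_j$. There is a complete system $\{P_1,\dots,P_k\}$ such that
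\[
\Big\|\sum_{x\in P_i}x-c\Big\|\le\big(\sqrt{\mathcal E}+1700\sqrt D\big)^2
\qquad\text{for all }1\le i\le k.
\]
\end{thm}

Averaging gives one transversal with the bound $\mathcal E$. The theorem gives $k$ disjoint ones at an extra cost $O(\sqrt{\mathcal ED}+D)$, and the term $\sqrt{\mathcal ED}$ is necessary (Subsection~\ref{sub:error}). In particular, the numerical factor in \eqref{eq:Ivanov} can be replaced by $1+o(1)$.

\begin{cor}\label{cor:type}
If $X$ has type $p$, then $\Tv(X,k,n)\le\big(1+1700\,n^{-\frac1{2p}}\big)^2\,T_p(X)\,n^{-\frac1q}$.
\end{cor}

To state the result for $p>2$, define for $z\in\R^k$
\[
|z|_*=\min_{c\in\R}\Big(\frac1k\sum_{i}|z_i-c|^p\Big)^{\frac1p},
\qquad
d_r(z)=\Big(\frac1{k(k-1)}\sum_{i\ne l}|z_i-z_l|^r\Big)^{\frac1r}.
\]
Let $g_1,g_2,\dots$ be independent standard Gaussian variables, and set
\[
\gamma_p=\big(\E|g_1|^p\big)^{\frac1p},\qquad
\gamma_{p,k}=\big(\E|(g_1,\dots,g_k)|_*^p\big)^{\frac1p},\qquad
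\kappa_{p,k}=\max_{z\in\R^k,\ d_p(z)=1}d_2(z).
\]

\begin{thm}\label{thm:large}
Let $2<p<\infty$. As $n\to\infty$, uniformly in $k\ge2$,
\[
\Tv(L_p,k,n)=\frac{\gamma_{p,k}\,\kappa_{p,k}+o(1)}{\sqrt{2n}}.
\]
If $p\ge3$, then $\kappa_{p,k}=\big(\frac{k}{2(k-1)}\big)^{\frac12-\frac1p}$ for even $k$, and $\sqrt n\,\Tv(L_p,k,n)\to2^{-1/q}\gamma_p$ whenever both $k$ and $n$ tend to infinity.
\end{thm}

Unlike \cite{BIP}, we do not provide a polynomial-time algorithm. Our results also leave two cases of the exact problem open.

\begin{problem}
Find $\Tv(L_p,k,n)$ exactly when $p<2$ and $k$ is odd, and when $p>2$ and $n$ is fixed.
\end{problem}

Section~\ref{sec:idea} describes the methods informally. Theorems~\ref{thm:main} and~\ref{thm:step} are proved in Section~\ref{sec:small}, Theorem~\ref{thm:random} and Corollary~\ref{cor:type} in Section~\ref{sec:random}, and Theorem~\ref{thm:large} in Section~\ref{sec:large}.

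\subsection*{Notation}
We write $[k]=\{1,\dots,k\}$, $\mathfrak S_k$ for its permutation group, and $\Delta_k$ for the simplex of probability vectors on $[k]$. The Euclidean norm is $|\cdot|$, and $W_k\subset\R^k$ is the subspace of vectors with zero coordinate sum. The Chebyshev radius of a set $A$ is $\Rad(A)=\inf_c\sup_{x\in A}\norm{x-c}$. Sums over $i\ne l$ run over ordered pairs. Formulas with $q=\infty$ or with a zero diameter are understood as limits.

\section{General idea behind the proofs}\label{sec:idea}

\noindent\textbf{Adding one color.}
For $p\le2$ we add the colors one at a time, as in \cite{BIP}, but we find the matching by a fixed-point argument. Every $\nu\in\Delta_k$ proposes a center $c=\sum_l\nu_ly_l$. An averaged inequality shows that each $x_i$ has a suitable partner in the support of $\nu$. Gale's colorful KKM theorem then gives a $\nu$ for which the partners can be chosen distinct. The averaged inequality comes from interpolation, a tool that was suggested for the $L_p$ problem in \cite[Section~6]{BIP}.

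\medskip
\noindent\textbf{Halving all the colors.}
For Theorem~\ref{thm:random} we repeatedly cut all the color classes in half, following \cite{ABMT,Iv}. Those papers track the centroids of the parts and lose a constant factor in the triangle inequality. We track instead the expected norm of a random transversal of each part, and show that it need hardly increase.

\medskip
\noindent\textbf{Rounding for several norms at once.}
A halving must be good for both halves, so we need one outcome of many coin tosses at which several seminorms are almost bounded by their means. We minimize a soft maximum of the means over the biases of the coins. After a small perturbation of the coins, convexity forces almost all the biases to be extreme. The strategy goes back to Beck and Fiala \cite{BF}. The way we use a subspace of small codimension is related to sub-isotropic rounding \cite{Ban} and to potential methods in discrepancy theory \cite{PV}.

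\section{Interpolation results}\label{sec:small}

\begin{dfn}
For $1<p<2$, a space is \emph{$p$-admissible} if it is a real subspace of a complex interpolation space $[X_0,H]_\theta$, where $\theta=2/q$, $X_0$ is a Banach space, and $H$ is a Hilbert space. All Banach spaces are \emph{$1$-admissible}, and Hilbert spaces are \emph{$2$-admissible}.
\end{dfn}

The spaces $[X_0,H]_\theta$ are known as strictly $\theta$-Hilbertian. We use two standard facts \cite[Theorems~4.1.2 and~5.1.2]{BeL}. An operator with norms $M_0$ and $M_1$ at the endpoints has norm at most $M_0^{1-\theta}M_1^\theta$ between the interpolation spaces. Also, $[L_1(\mu;X_0),L_2(\mu;H)]_\theta=L_p(\mu;[X_0,H]_\theta)$ isometrically. In particular, $L_p$ is $p$-admissible. So is $S_p=[S_1,S_2]_\theta$; see \cite{PX}.

For $x=0$, the next lemma belongs to the family of inequalities of Wells and Williams \cite{WW} that underlies Pichugov's computation of Jung's constant of $L_p$ \cite{Pi}.

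\begin{lem}\label{lem:interp}
Let $x,y_1,\dots,y_k$ be points of a $p$-admissible space, let $\nu\in\Delta_k$, and put $c(\nu)=\sum_l\nu_ly_l$. Then
\[
\sum_l\nu_l\norm{x+y_l-c(\nu)}^p\le\norm x^p+2^{1-p}\sum_{l,m}\nu_l\nu_m\norm{y_l-y_m}^p.
\]
\end{lem}

\begin{proof}
For an array of vectors $v=(v_{lm})$, put $A_l=\sum_m\nu_mv_{lm}$ and $B_l=\sum_m\nu_mv_{ml}$. We claim that
\begin{equation}\label{eq:operator}
\sum_l\nu_l\norm{x+A_l-B_l}^p\le\norm x^p+2\sum_{l,m}\nu_l\nu_m\norm{v_{lm}}^p.
\end{equation}
This says that the linear map $(x,v)\mapsto(x+A_l-B_l)_l$ is a contraction between two vector-valued $L_p$ spaces whose measures do not depend on $p$. By interpolation, it suffices to check $p=1$ in a Banach space and $p=2$ in a Hilbert space.

The first case is the triangle inequality. In the second, $A$ and $B$ have the same $\nu$-mean $\bar v$, so the left-hand side equals
\[
\norm x^2+\sum_l\nu_l\norm{A_l-B_l}^2\le\norm x^2+2\sum_l\nu_l\big(\norm{A_l-\bar v}^2+\norm{B_l-\bar v}^2\big).
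\]
The arrays $(A_l-\bar v)_{l,m}$ and $(B_m-\bar v)_{l,m}$ are the orthogonal projections of $v$ onto two mutually orthogonal subspaces of $L_2(\nu\otimes\nu;H)$. This proves \eqref{eq:operator}. Now take $v_{lm}=(y_l-y_m)/2$.
\end{proof}

\begin{prp}[Gale \cite{Ga}]\label{prp:Gale}
Let $C_{il}$, $i,l\in[k]$, be closed subsets of $\Delta_k$. Suppose that for every $i$ and every $\nu\in\Delta_k$ there is an $l$ with $\nu_l>0$ and $\nu\in C_{il}$. Then $\bigcap_iC_{i\pi(i)}\ne\emptyset$ for some $\pi\in\mathfrak S_k$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We only use that $X$ is $p$-admissible. Put $K=2^{1-p}\frac{k-1}k\diam^pQ$ and
\[
C_{il}=\big\{\nu\in\Delta_k:\ \norm{x_i+y_l-c(\nu)}^p\le\norm{x_i}^p+K\big\}.
\]
Since $\sum_{l\ne m}\nu_l\nu_m=1-\sum_l\nu_l^2\le\frac{k-1}k$, Lemma~\ref{lem:interp} shows that the $\nu$-average over $l$ of $\norm{x_i+y_l-c(\nu)}^p$ is at most $\norm{x_i}^p+K$. Hence Proposition~\ref{prp:Gale} applies. Take $c=c(\nu)$ with $\nu\in\bigcap_iC_{i\pi(i)}$.
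\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and optimality}

The lower bounds use $\ell_p$-sums in place of the orthogonal sums of \cite{BIP}.

\begin{lem}\label{lem:lower}
Let $\{y_1,\dots,y_k\}$ have diameter $D>0$ in a normed space $Y$. Let $f_1,\dots,f_k$ be real linear functionals of norm at most $F>0$ such that $\sum_lf_l=0$ and $f_l(y_l)\ge RDF$ for all $l$. Then for any $D_1,\dots,D_n>0$ there are $k$-point multisets $Q_j\subset\ell_p^n(Y)$ with $\diam Q_j=D_j$ such that any ball meeting all the convex hulls of a complete system has radius at least $R\big(\sum_jD_j^{-q}\big)^{-1/q}$.
\end{lem}

\begin{proof}
By scaling, assume $D=F=1$. Place $Q_j=\{D_jy_1,\dots,D_jy_k\}$ in the $j$-th summand. Suppose that $P_i$ takes the element with index $\pi_j(i)$ from $Q_j$. The functional $\varphi_i=(D_j^{-1}f_{\pi_j(i)})_{j}$ has norm at most $(\sum_jD_j^{-q})^{1/q}$ and is at least $R$ on $\conv P_i$. Since $\sum_i\varphi_i=0$, some $\varphi_i$ is nonpositive at the center of the ball.
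\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D_j=\diam Q_j$ and fix $\lambda\in\Delta_n$. Start with $x_1=\dots=x_k=0$. Apply Theorem~\ref{thm:step} to $\lambda_1Q_1,\dots,\lambda_nQ_n$ in turn, each time replacing $x_i$ by $x_i+y_{\pi(i)}-c$. We obtain a complete system $P_i=(x_{i1},\dots,x_{in})$ and a point $c$ with
\[
\Big\|\sum_j\lambda_jx_{ij}-c\Big\|^p\le2^{1-p}\,\frac{k-1}k\sum_j\lambda_j^pD_j^p\qquad\text{for all }i.
\]
If $p=1$ or some $D_j$ vanishes, put all the weight on a smallest $D_j$. Otherwise take $\lambda_j$ proportional to $D_j^{-q}$, so that $\sum_j\lambda_j^pD_j^p=(\sum_jD_j^{-q})^{1-p}$. This gives \eqref{eq:main}.

For the lower bounds, let $h=\lfloor k/2\rfloor$ and $\alpha=h/k$. Let $Y=L_p(\Omega)$, where $\Omega$ is the family of $h$-subsets of $[k]$ with the uniform probability. Let $y_l$ be the indicator of the subsets containing $l$, and let $f_l=y_l-\alpha\in L_q(\Omega)$. Then $\sum_lf_l=0$, $f_l(y_l)=\alpha(1-\alpha)$, and for $l\ne m$
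\[
\norm{y_l-y_m}_p=\Big(\frac{2k\,\alpha(1-\alpha)}{k-1}\Big)^{\frac1p},\qquad
\norm{f_l}_q=\Big(\alpha(1-\alpha)\big(\alpha^{q-1}+(1-\alpha)^{q-1}\big)\Big)^{\frac1q}.
\]
So Lemma~\ref{lem:lower} applies with
\[
R=\Big(\frac{k-1}{2k}\Big)^{\frac1p}\big(\alpha^{q-1}+(1-\alpha)^{q-1}\big)^{-\frac1q}.
\]
This equals $2^{-1/q}(\frac{k-1}k)^{1/p}$ for even $k$, and the same number divided by $\beta_{p,k}$ for odd $k$. Finally, $\ell_p^n(Y)$ is a finite-dimensional $\ell_p$ space. It embeds isometrically in $L_p$ as step functions and in $S_p$ as real diagonal matrices. In both cases it is the range of a real-linear projection of norm one, so centers outside it give no advantage.
\end{proof}

\begin{cor}\label{cor:class}
The bound \eqref{eq:main} holds in every $p$-admissible space. In this class it is optimal for all $k$, all $n$, and any prescribed diameters.
\end{cor}

\begin{proof}
The proof of the upper bound used only admissibility. Let $E_r$ be the space of vectors with zero coordinate sum in the complex space $\ell_r^k$, and let $Y=[E_1,E_2]_{2/q}$; for $p=1,2$ take $Y=E_p$. Then $\ell_p^n(Y)$ is $p$-admissible. Put $y_l=e_l-\frac1k(1,\dots,1)$ and $f_l(v)=\operatorname{Re}v_l$, so that $\sum_lf_l=0$ and $f_l(y_l)=\frac{k-1}k$.

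The vector $y_l-y_m$ has norms $2$ and $\sqrt2$ in $E_1$ and $E_2$. The functional $v\mapsto v_l$ has norms $\frac12$ and $\sqrt{(k-1)/k}$. By interpolation, $D\le2^{1/p}$, and we may take $F=2^{2/q-1}(\frac{k-1}k)^{1/q}$. Thus Lemma~\ref{lem:lower} applies with $R=2^{-1/q}(\frac{k-1}k)^{1/p}$.
\end{proof}

\subsection{Two Euclidean statements that do not extend}\label{sub:fail}

Both assertions below are impossible for $p=2$, by \cite[Theorems~1.4 and~4.1]{BIP}. The second one refutes the $L_p$ extension conjectured in \cite[Section~6]{BIP}, already for two colors.

\begin{prp}
Let $1<p<2$. There are $k$ and $x_1,\dots,x_k,y_1,\dots,y_k\in L_p$ such that for every $\pi\in\mathfrak S_k$:
\begin{enumerate}
\item $\Rad^p(\{x_i+y_{\pi(i)}\})>\Rad^p(\{x_i\})+\Rad^p(\{y_i\})$;
\item the balls with centers $\frac12(x_i+y_{\pi(i)})$ and radii $\frac12\|x_i-y_{\pi(i)}\|$ have no common point.
\end{enumerate}
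\end{prp}

\begin{proof}
Take the indicators of $2k$ independent events of probability $\alpha$. Then $\norm{x_i}^p=\norm{y_l}^p=\alpha$ and $\norm{x_i-y_l}^p<2\alpha$. So both assertions follow if the set $Z$ of the sums $z_i=x_i+y_{\pi(i)}$ satisfies $\Rad^p(Z)>2\alpha$.

For every $\pi$, the $z_i$ are independent copies of a binomial variable $z$ with parameters $2$ and $\alpha$. We have $\Rad^p(Z)\ge\E\min_{c\in\R}\frac1k\sum_i|z_i-c|^p$. By the law of large numbers, the right-hand side tends to $\min_{0\le c\le2}\E|z-c|^p$ as $k\to\infty$. Using $|z-c|^p\ge z^p-4c$ on the event $z\ne0$, we get
\[
\E|z-c|^p\ge2\alpha+(2^p-2)\alpha^2+(1-\alpha)^2c^p-8\alpha c\ge2\alpha+(2^p-2)\alpha^2-O_p(\alpha^q).
\]
Since $q>2$, it remains to take $\alpha$ small and then $k$ large.
\end{proof}

\section{Random transversal results}\label{sec:random}

We deduce Theorem~\ref{thm:random} from the following rounding lemma, which is proved in Subsection~\ref{sub:coins}.

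\begin{lem}\label{lem:coins}
Let $N_1,\dots,N_m$ be seminorms on a real vector space $V$, and let $u,v_1,\dots,v_L\in V$ satisfy $N_i(v_j)\le\delta$ for all $i,j$. Let $B_1,\dots,B_L$ be independent $\{0,1\}$-valued variables with means in $[\frac13,\frac23]$. If $a\ge0$ and $\E N_i(u+\sum_jB_jv_j)\le a^2$ for all $i$, then some $b\in\{0,1\}^L$ satisfies
\[
N_i\Big(u+\sum_jb_jv_j\Big)\le\big(a+26\sqrt{m\delta}\big)^2\qquad\text{for all }i.
\]
\end{lem}

\begin{cor}\label{cor:multi}
Let $A_1,\dots,A_L\subset V$ be nonempty multisets, each with at most $2^r$ elements and of diameter at most $\delta$ in each of $N_1,\dots,N_m$. Let $\xi_j$ be independent and uniform on $A_j$. If $\E N_i(\sum_j\xi_j)\le a^2$ for all $i$, then there are $x_j\in A_j$ with $N_i(\sum_jx_j)\le(a+26r\sqrt{m\delta})^2$ for all $i$.
\end{cor}

\begin{proof}
We use induction on $r$; the case $r=0$ is trivial. Split each $A_j$ with more than one element into parts $A_j'$ and $A_j''$ whose sizes differ by at most one. Then $\xi_j$ is distributed as $\xi_j'+B_j(\xi_j''-\xi_j')$, where $\xi_j'$ and $\xi_j''$ are uniform on the parts, $\E B_j\in[\frac13,\frac23]$, and all the variables are independent.

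Apply Lemma~\ref{lem:coins} in the space of $V$-valued functions of the variables $\xi_j',\xi_j''$, with the seminorms $\E N_i$ and the vectors $v_j=\xi_j''-\xi_j'$. It selects one part of each $A_j$ so that the hypothesis holds for the selected parts with $r-1$ and $a+26\sqrt{m\delta}$ in place of $r$ and $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Translating $Q_1$, assume $c=0$. Let $V$ be the space of $k\times n$ arrays with entries in $X$, and let $x\in V$ list $Q_j$ in its $j$-th column. For $w\in\Delta_k$, define a seminorm on $V$ by
\[
N_w(y)=\E\norm{y_{l_11}+\dots+y_{l_nn}},
\]
where $l_1,\dots,l_n$ are independent with law $w$. For the uniform $w$ we have $N_w(x)=\mathcal E$. Suppose that the columns of $y$ are permuted by independent copies of a random permutation $\pi$, giving an array $y^\pi$. Then
\begin{equation}\label{eq:mix}
\E N_w(y^\pi)=N_{\bar w}(y),
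\end{equation}
where $\bar w$ is the law of $\pi(l)$ for an independent index $l$ with law $w$.

Put $h=\lfloor k/2\rfloor$ and $r=\lceil\log_2k\rceil$. Let $w_1$ and $w_2$ be uniform on $[h]$ and on $[k]\setminus[h]$. We use two random permutations. The first swaps $l$ and $h+l$ with probability $\frac12$, independently for each $l\in[h]$. It turns $w_1,w_2$ into laws $\bar w_1,\bar w_2$ that are constant on $[k-1]$. The second swaps $k$ with a uniform element of $[k]$. It sends both the uniform law and the point mass at $k$ to the uniform law. By linearity, it does the same to $\bar w_1$ and $\bar w_2$.

All four laws have weights at most $1/h$. Hence two orderings of one column that differ in at most three places are within $\delta=3D/h$ in each of the four seminorms.

Apply Corollary~\ref{cor:multi} to $N_{\bar w_1}$ and $N_{\bar w_2}$. Here $A_j$ consists of the $k$ outcomes of the second permutation on the $j$-th column of $x$, viewed as arrays that vanish outside that column. By \eqref{eq:mix}, both expectations equal $\mathcal E$. We obtain a reordering $x'$ of the columns' entries with
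\[
\sqrt{N_{\bar w_i}(x')}\le\sqrt{\mathcal E}+26r\sqrt{2\delta},\qquad i=1,2.
\]
Next, apply Lemma~\ref{lem:coins} to $N_{w_1}$, $N_{w_2}$, and the $hn$ fair coins of the first permutation acting on the columns of $x'$. By \eqref{eq:mix} again, we obtain a reordering $x''$ with
\[
\sqrt{N_{w_i}(x'')}\le\sqrt{\mathcal E}+26(r+1)\sqrt{2\delta}\le\sqrt{\mathcal E}+156(r+1)2^{-r/2}\sqrt D,\qquad i=1,2,
\]
where we used $h\ge k/3>2^r/6$.

The first $h$ rows and the last $k-h$ rows of $x''$ are two smaller instances of the problem, and $N_{w_1}(x'')$, $N_{w_2}(x'')$ are their values of $\mathcal E$. Each has at most $2^{r-1}$ rows. Continue until every instance is a single row, whose value of $\mathcal E$ is the norm of its sum. Along each branch $r$ strictly decreases, and $156\sum_{r\ge1}(r+1)2^{-r/2}<1700$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:type}]
Take $c=\sum_j\E\xi_j$. With independent copies $\xi_j'$ and independent random signs $\eps_j$, symmetrization gives
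$\mathcal E\le\E\|\sum_j\eps_j(\xi_j-\xi_j')\|\le T_p(X)n^{1/p}D$.
Apply Theorem~\ref{thm:random}, divide by $n$, and use $T_p(X)\ge1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coins}}\label{sub:coins}

We first construct the perturbed coins. For an ordinary coin, the expectation of a convex function is affine in the bias. For the perturbed coins it is concave in a quantitative way.

\begin{lem}\label{lem:laws}
Let $0<\eps\le\frac1{10}$. For $t\in[\frac{3\eps}2,1-\frac{3\eps}2]$ there are probability measures $\rho_t$ on $[0,1]$, depending polynomially on $t$, and bounded functions $\zeta_t$ such that:
\begin{enumerate}
\item $\rho_t$ has mean $t$, and $\int\min\{x,1-x\}\,d\rho_t(x)\le2\eps$;
\item $\frac{d}{dt}\int\psi\,d\rho_t=\int\zeta_t\psi'\,d\rho_t$ for every smooth $\psi$;
\item $\frac{d^2}{dt^2}\int\psi\,d\rho_t\le-\eps^2\int\zeta_t^2\psi''\,d\rho_t$ for every smooth convex $\psi$.
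\end{enumerate}
\end{lem}

\begin{proof}
Put $\chi(x)=\min\{1,x/\eps,(1-x)/\eps\}$. Integration by parts gives
\[
\Lambda(\psi):=\frac1\eps\int_0^\eps\psi+\frac1\eps\int_{1-\eps}^1\psi-\psi(\eps)-\psi(1-\eps)
=-\eps\int_0^1\chi\chi'\psi'=\frac\eps2\int_0^1\chi^2\psi''.
\]
Let $\tau=(1-\eps)(1-2\eps)\ge1-3\eps$ and $s=\frac12+(t-\frac12)/\tau\in[0,1]$. Define
\[
\int\psi\,d\rho_t=(1-\eps)\big[(1-s)\psi(\eps)+s\psi(1-\eps)+s(1-s)\Lambda(\psi)\big]+\eps\int_0^1\psi.
\]
This measure consists of masses $(1-\eps)(1-s)^2$ and $(1-\eps)s^2$ at $\eps$ and $1-\eps$, and of a density $r_t\ge\eps$. Since $\Lambda$ vanishes on affine functions, its total mass is $1$ and its mean is $t$. The open interval $(\eps,1-\eps)$ has mass at most $\eps$, which gives (1).

The first two derivatives of $\int\psi\,d\rho_t$ in $t$ are
\[
\frac{1-\eps}\tau\int_0^1\phi_t\psi'
\qquad\text{and}\qquad
-\frac{\eps(1-\eps)}{\tau^2}\int_0^1\chi^2\psi'',
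\]
where $\phi_t=\mathbf 1_{[\eps,1-\eps]}-(1-2s)\eps\chi\chi'$ satisfies $|\phi_t|\le\chi$. Set $\zeta_t=0$ at $\eps$ and $1-\eps$, and $\zeta_t=(1-\eps)\phi_t/(\tau r_t)$ elsewhere. Then (2) holds. For convex $\psi$ we have
$\int\zeta_t^2\psi''\,d\rho_t\le\frac{(1-\eps)^2}{\eps\tau^2}\int_0^1\chi^2\psi''$,
which gives (3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coins}]
We may assume $a,\delta>0$. The functions $F_i(x)=N_i(u+\sum_jx_jv_j)$ are convex on $\R^L$ and $\delta$-Lipschitz in each coordinate. Put $\alpha_j=\E B_j$ and
\[
\eps=\min\Big\{\frac1{10},\frac{\sqrt{m\delta}}a\Big\},\qquad\eta=5\eps,\qquad I_j=(1-\eta)[0,1]+\eta\alpha_j.
\]
Then $\alpha_j\in I_j\subset[\frac{3\eps}2,1-\frac{3\eps}2]$. For $t\in I_1\times\dots\times I_L$, let $Y^t$ be a random vector with independent coordinates of laws $\rho_{t_j}$. A convex function on $[0,1]$ lies below its chord. Applying this to one coordinate at a time, we get $\E F_i(Y^\alpha)\le\E F_i(B)\le a^2$.

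\medskip
\noindent\textbf{Choosing the biases.}
Let $\sigma=\delta/(2+L+\log m)$. By mollification, choose smooth convex functions $\tilde F_i$ with $|\tilde F_i-F_i|\le\sigma$, and put $G_i(t)=\E\tilde F_i(Y^t)$. Let $t$ minimize
\[
\Phi(t)=\sigma\log\sum_ie^{G_i(t)/\sigma}-\sigma|t|^2
\]
on $I_1\times\dots\times I_L$, and write $Y=Y^t$. Since $G_i(t)\le\Phi(t)+\sigma L$ and $\Phi(t)\le\Phi(\alpha)\le a^2+\sigma+\sigma\log m$, we have
\begin{equation}\label{eq:value}
\E F_i(Y)\le a^2+\delta\qquad\text{for all }i.
\end{equation}

\medskip
\noindent\textbf{Few biases are interior.}
Let $J$ be the set of indices $j$ such that $t_j$ is interior to $I_j$, and let $M=|J|$. We claim that
\begin{equation}\label{eq:few}
M\le2m/\eps^2.
\end{equation}
Let $w\in\Delta_m$ be proportional to $(e^{G_i(t)/\sigma})_i$, and put $F=\sum_iw_i\tilde F_i$. Let $H$ be the Hessian of $\sum_iw_iG_i$ at $t$ in the coordinates $J$, with $w$ held fixed. The vectors of $\R^J$ orthogonal to all the gradients $\nabla G_i(t)$ form a subspace $U$ of dimension at least $M-m$. The second derivative of $\Phi$ along $z\in U$ equals $z^\top Hz-2\sigma|z|^2$, and it is nonnegative by minimality.

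Consider the matrix
\[
\Gamma_{jl}=\E\big[\zeta_{t_j}(Y_j)\,\zeta_{t_l}(Y_l)\,\partial_j\partial_lF(Y)\big],\qquad j,l\in J.
\]
It is positive semidefinite because $F$ is convex. By Lemma~\ref{lem:laws}, $H_{jl}=\Gamma_{jl}$ for $j\ne l$, and $H_{jj}\le-\eps^2\Gamma_{jj}$. Hence, for $z\in U$,
\[
z^\top\Gamma z\ge z^\top Hz+(1+\eps^2)\sum_j\Gamma_{jj}z_j^2\ge(1+\eps^2)\sum_j(\Gamma_{jj}+\sigma)z_j^2.
\]
Therefore the positive semidefinite matrix with entries $\Gamma_{jl}/\sqrt{(\Gamma_{jj}+\sigma)(\Gamma_{ll}+\sigma)}$ has at least $M-m$ eigenvalues that are at least $1+\eps^2$. Its trace is at most $M$. So $(M-m)(1+\eps^2)\le M$, and \eqref{eq:few} follows.

\medskip
\noindent\textbf{Rounding.}
For $j\notin J$, define $b_j\in\{0,1\}$ by $t_j=(1-\eta)b_j+\eta\alpha_j$. For $j\in J$, let $b_j$ be the random integer nearest to $Y_j$. Put $Z=(1-\eta)b+\eta\alpha$.

For $j\notin J$, replacing $Y_j$ by its mean $Z_j$ does not increase $\E F_i$, by Jensen's inequality. For $j\in J$, we have $\E|Y_j-Z_j|\le2\eps+\eta=7\eps$. By \eqref{eq:value},
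\[
\E F_i(Z)\le a^2+\delta+7\eps M\delta.
\]
The variable $F_i(Z)$ depends on $M$ independent bits, each of which changes it by at most $\delta$. By the Efron--Stein inequality, its variance is at most $M\delta^2/4$. By Chebyshev's inequality, it exceeds its mean by more than $\delta\sqrt{mM}$ with probability at most $1/(4m)$. Using \eqref{eq:few}, we can therefore fix an outcome such that, for all $i$,
\[
F_i(Z)\le a^2+\delta\big(1+7\eps M+\sqrt{mM}\big)\le a^2+16m\delta/\eps.
\]
The triangle inequality for $N_i$ gives $(1-\eta)F_i(b)\le F_i(Z)+\eta F_i(\alpha)$, and $F_i(\alpha)\le a^2$ by Jensen's inequality. As $\eta\le\frac12$,
\[
F_i(b)\le(1+20\eps)a^2+\frac{32m\delta}\eps\le a^2+52a\sqrt{m\delta}+320m\delta\le\big(a+26\sqrt{m\delta}\big)^2.\qedhere
\]
\end{proof}

\subsection{Optimality of the error term}\label{sub:error}

Let $k=3$, $c=0$, and $X=W_3^n$. Let $Q_j$ consist of the vectors $e_l-\frac13(1,1,1)$, $l\in[3]$, in the $j$-th summand. For $a\in[3]^n$ and $v=(v_1,\dots,v_n)\in X$, put
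\[
f_a(v)=\sum_jv_j(a_j),\qquad
\lambda_a=1-\frac1{4n}\max\Big\{0,\sum_j(a_j-2)\Big\},\qquad
\norm v=\max_a\lambda_a|f_a(v)|.
\]
Then $\frac34\le\lambda_a\le1$ and $\diam Q_j\le1$. Let $z_b$ be the sum of the transversal indexed by $b\in[3]^n$. If $a$ and $b$ differ in $d$ places, then $f_a(z_b)=\frac{2n}3-d$ and $\lambda_a\le\lambda_b+\frac d{2n}$. Hence
\[
-\frac n3\le\lambda_af_a(z_b)\le\frac{2n}3\lambda_b+\frac d3-\frac{3d}4,
\]
and so $\norm{z_b}=\frac{2n}3\lambda_b$. By the central limit theorem, $\mathcal E=\frac{2n}3-(c_0+o(1))\sqrt n$ with $c_0>0$.

In a complete system the three numbers $\sum_j(b_j-2)$ add up to zero, so some transversal has $\norm{z_b}=\frac{2n}3$. Thus an excess of order $\sqrt{\mathcal ED}$ is unavoidable in Theorem~\ref{thm:random}, even when $\mathcal E/D$ is arbitrarily large.

\section{Colorful Tverberg-type results in \texorpdfstring{$L_p$ for $p>2$}{Lp for p>2}}\label{sec:large}

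Fix $2<p<\infty$. We need a standard form of the central limit theorem with convergence of moments.

\begin{lem}\label{lem:clt}
Let $N$ be a seminorm on a finite-dimensional Euclidean space, let $g$ be a standard Gaussian vector in it, and let $\eps>0$. There is $C=C(N,p,\eps)$ such that any independent centered bounded random vectors $\xi_1,\dots,\xi_n$ with covariances $s_j^2\,\mathrm{Id}$ satisfy
\[
\Big|\E N\Big(\sum_j\xi_j\Big)^p-s^p\,\E N(g)^p\Big|\le\eps s^p+C\sum_j\E|\xi_j|^p,\qquad\text{where }s^2=\sum_js_j^2.
\]
\end{lem}

\begin{proof}
Assume $s=1$, and put $S=\sum_j\xi_j$ and $\ell=\sum_j\E|\xi_j|^p$. Rosenthal's inequality \cite{Ro} says that for $r\ge2$ and independent centered summands,
\[
\E|S|^r\le C'\Big[\Big(\sum_j\E|\xi_j|^2\Big)^{r/2}+\sum_j\E|\xi_j|^r\Big],
\]
where $C'$ depends only on $r$ and the dimension. This proves the lemma when $\ell$ is bounded away from zero.

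It remains to show that $\E N(S)^p\to\E N(g)^p$ along any sequence with $\ell\to0$. Lyapunov's theorem gives $S\to g$ in law. Let $S'$ be the sum of the centered versions of $\xi_j\mathbf 1_{|\xi_j|\le1}$. By Rosenthal's inequality, $\E|S'|^{2p}=O(1)$ and $\E|S-S'|^p=O(\ell^{p/2}+\ell)\to0$. So $|S|^p$ is uniformly integrable, and the moments converge.
\end{proof}

We record three simple facts.
\begin{enumerate}
\item[(a)] We have $2^{\frac1p-\frac12}\le\kappa_{p,k}\le1$. The upper bound is H\"older's inequality. For the lower bound, test the indicator of $\lfloor k/2\rfloor$ coordinates.
\item[(b)] We have $\gamma_{p,k}\le\gamma_p$, and $\gamma_{p,k}\to\gamma_p$ as $k\to\infty$. For the inequality, take $c=0$. For the limit, note that the convex functions $c\mapsto\frac1k\sum_i|g_i-c|^p$ almost surely converge locally uniformly to $\E|g_1-c|^p$, whose unique minimum is at $0$. So their minima converge, and Fatou's lemma applies.
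\item[(c)] Let $z\in\R^k$, let $\pi$ be uniform on $\mathfrak S_k$, and let $2\le h\le k$. The projection of $(z_{\pi(1)},\dots,z_{\pi(h)})$ onto $W_h$ is centered, has covariance $\frac12d_2(z)^2\,\mathrm{Id}$, and has $p$-th moment at most $C(p,h)\,d_p(z)^p$. This follows from exchangeability and from $\E|z_{\pi(1)}-z_{\pi(2)}|^r=d_r(z)^r$.
\end{enumerate}
The seminorm $|\cdot|_*$ on $\R^h$ depends only on the projection onto $W_h$. So (c) allows us to apply Lemma~\ref{lem:clt} to it.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We prove one lower bound and two upper bounds, and then combine them.

\medskip
\noindent\textbf{The lower bound.}
Choose $z\in\R^k$ with $d_p(z)=1$ and $d_2(z)=\kappa_{p,k}$. Equip $\Omega=\mathfrak S_k^n$ with the uniform probability, and identify functions on $\Omega$ with step functions on $[0,1]$. Put $y_{lj}(\omega)=z_{\omega_j(l)}$ and $Q_j=\{y_{1j},\dots,y_{kj}\}$. Then $\diam Q_j=1$.

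The maps $(\omega_j)\mapsto(\omega_j\circ\pi_j)$ preserve the measure. So all complete systems are equivalent under isometries of $L_p$, and it suffices to consider $P_i=(y_{i1},\dots,y_{in})$. Put
\[
u_i=\frac1n\sum_jy_{ij},\qquad R^p=\E|(u_1,\dots,u_k)|_*^p.
\]
Let $c(\omega)$ minimize $\sum_i|u_i(\omega)-c|^p$, and let $f_i=|u_i-c|^{p-2}(u_i-c)$. By minimality, $\sum_if_i=0$. By symmetry, $\norm{f_i}_q=R^{p-1}$, and $\E f_iy_{ij}$ depends on neither $i$ nor $j$. Its value is therefore $\frac1k\sum_i\E f_i(u_i-c)=R^p$.

Thus the functional $f_i$ equals $R^p$ on $\conv P_i$, while at any point of $L_p$ some $f_i$ is nonpositive. It follows that $\Tv(L_p,k,n)\ge R$.

Fix $h\ge2$. For $k\ge h$, symmetry gives $R^p=\E\frac1h\sum_{i\le h}|u_i-c|^p\ge\E|(u_1,\dots,u_h)|_*^p$. By (c) and Lemma~\ref{lem:clt},
\[
(nR)^p\ge(\gamma_{p,h}^p-\eps)(n\kappa_{p,k}^2/2)^{p/2}-C(p,h,\eps)\,n.
\]
As $p>2$ and $\eps$ is arbitrary,
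\begin{equation}\label{eq:low}
\sqrt{2n}\,\Tv(L_p,k,n)\ge\gamma_{p,h}\kappa_{p,k}-o(1)\qquad\text{uniformly in }k\ge h.
\end{equation}

\medskip
\noindent\textbf{An upper bound for all $k$.}
Now let $Q_j=\{y_{1j},\dots,y_{kj}\}\subset L_p$ be arbitrary multisets of diameter at most $1$. For $\omega\in[0,1]$, put $y_j(\omega)=(y_{lj}(\omega))_l\in\R^k$ and $s(\omega)^2=\frac12\sum_jd_2(y_j(\omega))^2$. The diameter bound and the triangle inequality in $L_{p/2}$ give
\begin{equation}\label{eq:integrals}
\int d_p(y_j)^p\le1,\qquad\int s^p\le(n\kappa_{p,k}^2/2)^{p/2}.
\end{equation}
A uniformly chosen coordinate of $z\in\R^k$ has variance at most $\frac12d_2(z)^2$. By Jensen's inequality, its $p$-th absolute central moment is at most $d_p(z)^p$. Take $c$ to be the sum of the centroids of the $Q_j$. Applying Lemma~\ref{lem:clt} on the real line for each $\omega$ and integrating, we get
\[
\mathcal E^p\le(\gamma_p^p+\eps)(n\kappa_{p,k}^2/2)^{p/2}+C(p,\eps)\,n.
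\]
Theorem~\ref{thm:random} adds only $O(n^{1/4})$ to $\mathcal E$. Dividing by $n$, we obtain
\begin{equation}\label{eq:upall}
\sqrt{2n}\,\Tv(L_p,k,n)\le\gamma_p\kappa_{p,k}+o(1)\qquad\text{uniformly in }k.
\end{equation}

\medskip
\noindent\textbf{An upper bound for fixed $k$.}
Here we let the center depend on the system. For $\mu\in\Delta_k$, define a seminorm on $(L_p)^k$ by
\[
N_\mu(u)=\inf_{c\in L_p}\Big(\sum_i\mu_i\norm{u_i-c}^p\Big)^{\frac1p}.
\]
The minimax theorem gives $\Rad(\{u_i\})=\max_\mu N_\mu(u)$. Rounding coordinates up to a fine grid and normalizing, we find a finite set $\mathcal M\subset\Delta_k$ such that each $\mu\in\Delta_k$ satisfies $\mu\le(1+\eps)\mu'$ for some $\mu'\in\mathcal M$. Then $\Rad(\{u_i\})\le(1+\eps)\max_{\mu\in\mathcal M}N_\mu(u)$.

Let $U=\sum_j(y_{\pi_j(1)j},\dots,y_{\pi_j(k)j})$, where the $\pi_j$ are independent uniform permutations. The function $\mu\mapsto\E N_\mu(U)^p$ is concave and symmetric, so it is largest at the uniform $\mu$. For that $\mu$ we choose $c$ pointwise. By (c), Lemma~\ref{lem:clt}, and \eqref{eq:integrals}, every $\mu$ satisfies
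\[
\E N_\mu(U)^p\le\int\E|U(\omega)|_*^p\,d\omega\le(\gamma_{p,k}^p+\eps)(n\kappa_{p,k}^2/2)^{p/2}+C(p,k,\eps)\,n.
\]
Apply Corollary~\ref{cor:multi} to the seminorms $N_\mu$, $\mu\in\mathcal M$, with $A_j$ the $k!$ orderings of $Q_j$ and $\delta=1$. The parameters $m=|\mathcal M|$ and $r=\lceil\log_2k!\rceil$ do not depend on $n$, so the loss is again $O(n^{1/4})$. The coordinates of the resulting outcome of $U/n$ are the centroids of a complete system. Since $\eps$ is arbitrary,
\begin{equation}\label{eq:upfixed}
\sqrt{2n}\,\Tv(L_p,k,n)\le\gamma_{p,k}\kappa_{p,k}+o(1)\qquad\text{for each fixed }k.
\end{equation}

\medskip
\noindent\textbf{Uniformity in $k$.}
Given $\eps>0$, use (b) to choose $h$ with $\gamma_p-\eps\le\gamma_{p,k}\le\gamma_p$ for all $k\ge h$. For these $k$, (a), \eqref{eq:low}, and \eqref{eq:upall} give
$|\sqrt{2n}\,\Tv(L_p,k,n)-\gamma_{p,k}\kappa_{p,k}|\le\eps+o(1)$
uniformly. Each of the finitely many remaining $k$ is covered by \eqref{eq:upfixed} and by \eqref{eq:low} with $k$ in place of $h$.

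\medskip
\noindent\textbf{The value of $\kappa_{p,k}$ for $p\ge3$.}
Let $\xi$ be a bounded variable with mean $0$ and variance $1$, let $\sigma$ be an independent random sign, and let primes denote independent copies. We have $|x|^3=C\int_0^\infty(\cos tx-1+t^2x^2/2)\,t^{-4}\,dt$ with $C>0$. Therefore
\[
\E|\xi-\xi'|^3+\E|\sigma-\sigma'|^3-2\E|\xi-\sigma|^3=C\int_0^\infty\big|\E e^{it\xi}-\cos t\big|^2\,t^{-4}\,dt\ge0.
\]
Here $\E|\sigma-\sigma'|^3=4$ and $2\E|\xi-\sigma|^3\ge\E[(1+\xi)^3+(1-\xi)^3]=8$. So $\E|\xi-\xi'|^3\ge4$. Since $\E|\xi-\xi'|^2=2$, log-convexity of moments gives $\E|\xi-\xi'|^p\ge2^{p-1}$.

Applying this to a standardized random coordinate of $z\in\R^k$, we get
\[
\frac{k-1}k\,d_p(z)^p\ge2^{\frac p2-1}\Big(\frac{k-1}k\,d_2(z)^2\Big)^{\frac p2},
\qquad\text{that is,}\qquad
\kappa_{p,k}\le\Big(\frac k{2(k-1)}\Big)^{\frac12-\frac1p}.
\]
For even $k$, equality holds for a sign vector with zero sum. By (a), $\kappa_{p,k}\to2^{1/p-1/2}$ as $k\to\infty$. Together with (b), this gives the last assertion of the theorem.
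\end{proof}

\begin{rem}
The moment inequality in the last step is known. It expresses the fact that, for $p\ge3$, two equal point masses minimize the interaction energy with kernel $|x|^p/p-x^2/2$ on the line, a result of Davies, Lim, and McCann. For $2<p<3$ the minimizer has a density, which was found by Frank. See \cite{Fr} for both statements.
\end{rem}

\end{document}
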